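\documentclass[12pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\EFO}{\textsf{EF1}}
\newcommand{\NEL}{\textsf{NEL}}
\newcommand{\AAU}{\textsf{AAU}}
\newcommand{\MM}{\textsf{MM}}

\title[Who Picks Next?]{Who Picks Next? Monotonic and Compensatory Drafts with Ties and without Neutrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chernulich and Yenmez characterize draft rules, and the block--snake draft among them, assuming that rankings are strict and that the rule is neutral. We remove both assumptions. When ties are allowed, non-wastefulness and object-wise Maskin monotonicity alone characterize, for any numbers of agents and objects, a class that we call bipolar drafts. Two agents share the opening turns, in an order that may depend on the objects they want, and a fixed sequence follows. The neutral members of the class are exactly the forward-looking drafts, whose characterization was open. With $n$ agents and at least $2n-1$ objects, envy-freeness up to one object and the two principles of compensatory fairness leave only the forward-looking block--snake draft, so that neutrality and efficiency are consequences. The bound $2n-1$ is sharp, and we find all the additional rules below it. On the original domain of strict rankings, above the same sharp bound, dropping neutrality admits exactly the block--snake drafts whose first-round order adapts to earlier picks.
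\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\begin{flushright}\small
\begin{minipage}{0.55\textwidth}\raggedright
\emph{The lot causeth contentions to cease, and parteth between the mighty.}\par\smallskip
\hfill Proverbs 18:18 (King James Version)
\end{minipage}
\end{flushright}
\medskip

Friends who share season tickets often divide them by taking turns, and must then agree on an order. \citet{CY2026} give an axiomatic case for the \emph{block--snake} order, which places those who will receive fewer objects at the front of each round and reverses each group between rounds. Their main theorem characterizes the resulting draft by six conditions. Three express fairness: envy-freeness up to one object (\EFO), no envy toward larger bundles up to any object (\NEL), and alternating advantage under unanimity (\AAU). The others are non-wastefulness, neutrality and object-wise Maskin monotonicity (\MM), under which an allocation remains selected when every agent's own objects rise in her ranking.

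Two assumptions limit the theorem. Rankings must be strict, although fans are often indifferent between games. Chernulich and Yenmez define a \emph{forward-looking} draft for rankings with ties, but leave its characterization open (their Appendix~B.3). And neutrality does much of the work, since it is what makes the picking order the same at all profiles. We ask which rules remain when both assumptions are dropped.

An example shows that the two are connected. Ann, Ben and Cleo share six tickets $a,\dots,f$. Ann picks first. Ben picks second if she takes $a$, Cleo picks second otherwise, and the second round reverses the first. On strict rankings this rule meets every condition but neutrality. Now suppose that Ann ranks $a\sim b\succ c$, that Ben and Cleo rank $c\succ a\sim b$, and that everyone puts $d\succ e\succ f$ last. If Ann takes $a$, then Ben gets $c$ and Cleo gets $b$. Ann and Cleo can exchange $a$ and $b$ without affecting anyone's welfare, so a rule concerned only with welfare must also accept the allocation after the exchange. By monotonicity it must keep that allocation when everyone's ties are broken in favor of her own tickets. But then Ann takes $b$, and the rule gives $c$ to Cleo. Starting with Ann taking $b$ leads to the symmetric conflict. Ties thus expose the dependence of the order on the names of the objects.

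\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
Rankings & Further conditions & Rules & Result\\
\midrule
Strict & Neutrality & Drafts & CY, Theorem 1\\
Strict & Neutrality, fairness & Block--snake drafts & CY, Theorem 2\\
\midrule
Weak & None & Bipolar drafts & Theorem~\ref{thm:bipolar}\\
Weak & Neutrality & Forward-looking drafts & Corollary~\ref{cor:neutral}\\
Weak & Fairness & Forward-looking block--snake drafts & Theorem~\ref{thm:weak}\\
Strict & Fairness & Adaptive block--snake drafts & Theorem~\ref{thm:strict}\\
\bottomrule
\end{tabular}
\medskip
\caption{The non-wasteful rules that satisfy \MM. Fairness means \EFO, \NEL\ and \AAU, and CY is \citet{CY2026}. The last two rows are for at least $2n-1$ objects; Theorem~\ref{thm:weak} also covers all smaller numbers.}\label{tab:summary}
\end{table}

Our first result determines how much dependence survives. When ties are allowed, the non-wasteful rules that satisfy \MM\ are the \emph{bipolar drafts} (Theorem~\ref{thm:bipolar}). These are forward-looking drafts in which two agents share an opening phase of any length. Their order in that phase may depend on what they want, but once a third agent has picked, the sequence is fixed. The theorem assumes no efficiency, incentive or fairness condition. Adding neutrality yields the forward-looking drafts with a fixed sequence (Corollary~\ref{cor:neutral}).

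Our second result adds fairness. With $n$ agents and at least $2n-1$ objects, the five conditions other than neutrality characterize the forward-looking block--snake draft. With fewer objects, the only further freedom is to divide the right to pick first between the first two pickers (Theorem~\ref{thm:weak}).

Our last result stays in the original model, where the axioms apply only to strict rankings. With at least $2n-1$ objects, the five conditions characterize the \emph{adaptive} block--snake drafts, of which the rule of Ann, Ben and Cleo is one (Theorem~\ref{thm:strict}). In particular, with two agents and at least three objects, neutrality can be deleted from the theorem of Chernulich and Yenmez. This settles the cases left unresolved after their Proposition~5. Table~\ref{tab:summary} collects the results.

The other close antecedent is the characterization of bi-polar serial dictatorships by \citet{BDE2005}, from whom we take the name and the notion of a rule with ties. Their agents receive at most one object and their central axiom is strategy-proofness, which drafts with interleaved turns violate.

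Section~\ref{sec:model} presents the model and Section~\ref{sec:fair} recalls the fairness conditions. Section~\ref{sec:drafts} states the characterizations, Section~\ref{sec:lit} reviews related work, and Section~\ref{sec:conc} concludes. The appendices contain the lemmas and the remaining proofs.

\section{Model}\label{sec:model}

\subsection{Agents, objects and preferences}

The agents form a set $N=\{1,\dots,n\}$ with $n\ge2$. The objects form a set $O$ of size $T=kn+r$, where $k\ge0$ and $0\le r<n$. A \emph{profile} $\succsim\in\cW^N$ gives each agent a weak order on $O$. It is \emph{strict} if all the orders are linear, and \emph{unanimous} if they coincide. The strict profiles form the set $\cP^N$. A set $U\subseteq O$, possibly empty, is an \emph{upper set} of $\succsim_i$ if $a\in U$ and $z\succsim_i a$ imply $z\in U$. A set $S$ \emph{dominates} $S'$ for agent $i$ if some injection $\mu:S'\to S$ has $\mu(a)\succsim_i a$ for all $a\in S'$.

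An \emph{allocation} $x$ gives the agents disjoint bundles $x_i\subseteq O$, and agent $i$ is the \emph{holder} of the objects in $x_i$. We write
\[
x[S]=\big(|x_i\cap S|\big)_{i\in N}\qquad(S\subseteq O).
\]
The allocation is \emph{non-wasteful} if every object has a holder. Two allocations $x,x'$ are \emph{equivalent} at $\succsim$ if $|x_i\cap U|=|x'_i\cap U|$ for every $i$ and every upper set $U$ of $\succsim_i$. This says that each agent's two bundles dominate each other. An allocation $x$ is \emph{PD-efficient} if every allocation $y$ in which $y_i$ dominates $x_i$ for all $i$ is equivalent to $x$.

\subsection{Rules}

A \emph{rule} $\Delta$ on $\cW^N$ selects one equivalence class of allocations at each profile. In the terms of \citet{BDE2005}, it is an essentially single-valued and Pareto indifferent correspondence. At a strict profile the classes are singletons, so a rule on $\cP^N$ is an ordinary function $f$. A rule has a property of allocations if all the allocations it selects have it. It is \emph{neutral} if permuting the objects in a profile permutes the selected allocations in the same way.

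A profile $\succsim'$ \emph{improves $x$ relative to $\succsim$} if, for every $i$ and every $a\in x_i$,
\[
a\succ_i z\ \Longrightarrow\ a\succ'_i z\quad(z\in O),
\qquad\qquad
a\sim_i z\ \Longrightarrow\ a\succsim'_i z\quad(z\notin x_i).
\]
No object of an agent loses ground in her ranking, except that she may break ties among her own objects.

\begin{description}[leftmargin=1.6em,style=nextline]
\item[\MM\ (object-wise Maskin monotonicity)] If $x\in\Delta(\succsim)$ and $\succsim'$ improves $x$ relative to $\succsim$, then $x\in\Delta(\succsim')$.
\end{description}
On strict profiles this is exactly the condition of \citet{CY2026}, an object-wise form of that of \citet{Maskin1999}. Protecting strict as well as weak comparisons follows the almost monotonicity of \citet{Sanver2006}. Remark~\ref{rem:own} explains the treatment of ties within a bundle.

\section{Compensatory fairness}\label{sec:fair}

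The first condition is the ordinal version of that of \citet{Budish2011}. The other two are due to \citet{CY2026}.

\begin{description}[leftmargin=1.6em,style=nextline]
\item[\EFO\ (envy-freeness up to one object)] For all $i,j$, the bundle $x_i$ dominates $x_j\setminus S$ for $i$, for some $S$ with $|S|\le1$.
\item[\NEL\ (no envy toward larger bundles, up to any object)] If $|x_i|<|x_j|$, then $x_i$ dominates $x_j\setminus\{a\}$ for $i$, for every $a\in x_j$.
\item[\AAU\ (alternating advantage under unanimity)] At a unanimous strict profile, let $|x_i|=|x_j|>t\ge1$. If the $t$-th best object of $x_i$ ranks above that of $x_j$, then the $(t+1)$-th best object of $x_j$ ranks above that of $x_i$.
\end{description}
Each condition concerns one profile at a time. Without neutrality, only \MM\ links different profiles.

\section{Bipolar and block--snake drafts}\label{sec:drafts}

\subsection{Picking sequences and forward-looking drafts}

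A \emph{picking sequence} is a list $s\in N^T$. At a strict profile, the draft $D_s$ gives agent $s_t$ her best remaining object at turn $t$.

With ties, \citet{CY2026} define \emph{feasible sets} $F_t$ and \emph{commitment sets} $C_t$ recursively. A \emph{$t$-partial assignment} gives the turns $t'<t$ distinct objects $\varphi(t')\in C_{t'}$. The set $F_t$ consists of the objects left unused by some $t$-partial assignment, and $C_t$ consists of the best objects of $F_t$ for agent $s_t$. At a given profile, $F_t$ depends only on $s_1,\dots,s_{t-1}$. The \emph{forward-looking draft} $L_s$ selects the allocations obtained from $(T+1)$-partial assignments by giving each agent the objects of her turns.

A \emph{draw} $\pi$ is an ordering of the agents. Let $A^t$ list its first $n-r$ agents and $B^t$ its last $r$, in the order of $\pi$ for odd $t$ and in the opposite order for even $t$. The \emph{block--snake sequence} of $\pi$ is
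\[
s(\pi)=A^1B^1\,A^2B^2\cdots A^kB^k\,B^{k+1},
\]
and we put $L^\pi=L_{s(\pi)}$. Any two block--snake sequences differ by a renaming of the agents. At least two agents have exactly one turn if and only if $2\le T\le 2n-2$, and in that case the first two pickers are such agents.

We use the following results of \citet{CY2026}. Parts (a) and (b) are in their Theorem~3 and Lemmas~3 and~5. Part (c) is the argument at a single unanimous profile in the proof of their Theorem~2(b), which uses neither neutrality nor \MM.

\begin{fact}\label{fact}
\begin{enumerate}[label=(\alph*),nosep]
\item For every $s$, the sets $F_1\supseteq\dots\supseteq F_T$ are nonempty, and $L_s$ is a non-wasteful, PD-efficient and neutral rule that equals $D_s$ on strict profiles.
\item Every $L^\pi$ satisfies \EFO, \NEL\ and \AAU.
\item If a non-wasteful allocation satisfies \EFO, \NEL\ and \AAU\ at a unanimous strict profile, then the holders of the objects, listed from the best object to the worst, form a block--snake sequence.
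\end{enumerate}
\end{fact}

\subsection{Bipolar drafts}

A picking sequence says how many of the first $t$ objects go to each agent. Without neutrality, the answer may depend on which objects these are. A \emph{quota system} assigns to each $S\subseteq O$ a vector $q(S)\in\mathbb Z_+^N$ such that
\[
\sum_{i\in N}q_i(S)=|S|,\qquad\qquad q(S)\le q(S')\quad\text{whenever }S\subseteq S'.
\]
For $z\notin S$, therefore, $q(S\cup\{z\})-q(S)$ is the unit vector $e_i$ of some agent $i$, whom we call the \emph{owner of $z$ at $S$}.

The system is \emph{bipolar} if there are an integer $0\le m\le T$ and two agents, the \emph{poles}, with the following properties. For $|S|\le m$, only the poles can have $q_i(S)>0$. For $|S|\ge m$, the vector $q(S)$ depends only on $|S|$, and we denote it by $\bar q(|S|)$.

The \emph{bipolar draft} $\Delta_q$ selects $L_s(\succsim)$, where the sequence $s$ is built as the draft proceeds.
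\begin{enumerate}[label=(\roman*)]
\item At a turn $t\le m$, let $H_t$ be the set of objects that at least one pole weakly prefers to everything in $F_t$. The picker is any pole $i$ who has so far had fewer than $\min\{q_i(H_t),\bar q_i(m)\}$ turns.
\item At a turn $t>m$, the picker is the agent $i$ with $\bar q(t)-\bar q(t-1)=e_i$.
\end{enumerate}
In the opening phase, then, a pole may pick if she is below her quota of the objects that the two have demanded so far. Such a pole always exists, and the outcome depends only on $q$ and $\succsim$ (Lemmas~\ref{lem:exist} and~\ref{lem:unique} in Appendix~\ref{app:aux}).

\begin{example}\label{ex:quota}
For a picking sequence $s$, let $q^s_i(S)$ count the turns of $i$ among the first $|S|$. These are exactly the quota systems that depend only on $|S|$. They are bipolar with $m=0$, and $\Delta_{q^s}=L_s$.

With two agents, every quota system is bipolar with $m=T$. For instance, choose weights $w_a\in[0,1]$ and let $q_1(S)=\lfloor\sum_{a\in S}w_a\rfloor$. Weights of one half give alternating picks, whereas weights in $\{0,1\}$ give each object a permanent owner.
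\end{example}

\subsection{Characterization}

\begin{theorem}\label{thm:bipolar}
A rule on $\cW^N$ is non-wasteful and satisfies \MM\ if and only if it equals $\Delta_q$ for a bipolar quota system $q$. The system is unique: every $x\in\Delta_q(\succsim)$ has $x[U]=q(U)$ whenever $U$ is an upper set for all agents.
\end{theorem}

\begin{proof}
Appendix~\ref{app:aux} defines when an allocation is \emph{$q$-supported} at a profile. Let $q$ be bipolar. Every run of the bipolar draft yields an equivalence class (Fact~\ref{fact}(a)) whose members are $q$-supported (Lemma~\ref{lem:exist}), and all $q$-supported allocations are equivalent (Lemma~\ref{lem:unique}). Hence $\Delta_q(\succsim)$ is the set of $q$-supported allocations. This rule is non-wasteful, and it satisfies \MM\ by Lemma~\ref{lem:improve}. The last assertion follows from inequality~\eqref{eq:lower} below, since $x[U]$ and $q(U)$ both sum to $|U|$.

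Conversely, a non-wasteful rule $\Delta$ that satisfies \MM\ induces a quota system $q$ (Lemma~\ref{lem:common}). It selects only $q$-supported allocations (Lemma~\ref{lem:necessary}), and $q$ is bipolar (Lemma~\ref{lem:poles}). So $\Delta(\succsim)\subseteq\Delta_q(\succsim)$, and equality holds because both sides are equivalence classes.
\end{proof}

By Fact~\ref{fact}(a), the two axioms therefore imply PD-efficiency. On strict profiles alone they do not, as constant rules show.

\begin{corollary}\label{cor:neutral}
A rule on $\cW^N$ is non-wasteful and neutral and satisfies \MM\ if and only if it equals $L_s$ for some picking sequence $s$. It also satisfies \EFO, \NEL\ and \AAU\ if and only if $s$ is a block--snake sequence.
\end{corollary}

\begin{proof}
If $\Delta_q$ is neutral, the last assertion of Theorem~\ref{thm:bipolar}, applied at unanimous strict profiles, shows that $q(S)$ depends only on $|S|$. The rest follows from Theorem~\ref{thm:bipolar}, Example~\ref{ex:quota} and Fact~\ref{fact}.
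\end{proof}

Fairness can take the place of neutrality, with one exception. Suppose that $2\le T\le 2n-2$, and fix $s=s(\pi)$ and $X\subseteq O$. Let $q(\{a\})=e_{s_1}$ for $a\in X$, let $q(\{a\})=e_{s_2}$ for $a\notin X$, and let $q(S)=q^s(S)$ for $|S|\ne1$. This system is bipolar with $m=2$, and we call $\Delta_q$ a \emph{split block--snake draft}. When the first two pickers have the same unique favorite, the set $X$ decides who gets it. The rule is $L^\pi$ for $X=O$, and it is not neutral for $\emptyset\ne X\ne O$.

\begin{theorem}\label{thm:weak}
Consider the non-wasteful rules on $\cW^N$ that satisfy \MM, \EFO, \NEL\ and \AAU.
\begin{enumerate}[label=(\alph*),nosep]
\item If $T\ge 2n-1$ or $T\le1$, they are exactly the forward-looking block--snake drafts $L^\pi$.
\item If $2\le T\le 2n-2$, they are exactly the split block--snake drafts.
\end{enumerate}
\end{theorem}

The reason is that a bipolar draft that is not neutral uses two sequences that differ by a single exchange of adjacent turns. In a block--snake sequence such an exchange forces changes in other rounds, unless both agents pick only once. The proof is in Appendix~\ref{app:proofs}.

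\begin{remark}\label{rem:own}
If improvements had to preserve ties within a bundle, a rule could use those ties as a signal. With three agents and four objects, apply $L_{(1,1,2,3)}$ when agent~$1$ has a unique favorite and $L_{(1,1,3,2)}$ otherwise. Her two objects are tied exactly in the second case, so an improvement that preserves such ties never changes the case. This non-wasteful and neutral rule would satisfy the weakened condition, yet it is not of the form $L_s$.
\end{remark}

\subsection{Strict rankings: the adaptive draft}

An \emph{adaptive draft} on $\cP^N$ is given by a function $g$ that assigns an agent to each list of fewer than $T$ distinct objects. After the picks $u_1,\dots,u_{t-1}$, agent $g(u_1,\dots,u_{t-1})$ takes her best remaining object. It is an \emph{adaptive block--snake draft} if the pickers form a block--snake sequence along every ordering of $O$. For $T\ge n$, this means that each first-round picker is chosen, as a function of the earlier picks, among those who have not yet picked. The first round then serves as the draw.

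\begin{theorem}\label{thm:strict}
Let $T\ge2n-1$. A rule on $\cP^N$ is non-wasteful and satisfies \MM, \EFO, \NEL\ and \AAU\ if and only if it is an adaptive block--snake draft. The equivalence fails whenever $2\le T\le 2n-2$.
\end{theorem}

A rule on strict profiles need not extend to ties, as the introduction shows, so this theorem needs its own proof, which is in Appendix~\ref{app:proofs}.

\begin{corollary}\label{cor:redundant}
On $\cP^N$, non-wastefulness, \MM, \EFO, \NEL\ and \AAU\ together imply neutrality if and only if $T\le1$, or $n=2$ and $T\ge3$.
\end{corollary}

\begin{proof}
For $T\le1$ every rule is neutral. For $2\le T\le2n-2$, restrict a split block--snake draft with $\emptyset\ne X\ne O$ to strict profiles. For $T\ge2n-1$, apply Theorem~\ref{thm:strict}. The first picker of an adaptive draft is fixed. If $n=2$, she determines the draw, so the rule is some $D_{s(\pi)}$. If $n\ge3$, the second picker can depend on the first pick, which violates neutrality.
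\end{proof}

\section{Related literature}\label{sec:lit}

\citet{CY2026}, following \citet{Svensson1999}, read a picking sequence off one unanimous profile and carry it to the others by neutrality. In Theorem~\ref{thm:strict} we replace the second step by a comparison of unanimous profiles that differ in the position of one object. The passage from unanimous to arbitrary profiles is theirs. \citet{CB2026} and \citet{Aziz2026} characterize round-robin drafts and fixed picking sequences by resource monotonicity, which requires the set of objects to vary. Orders that adapt to earlier choices are familiar from sequential dictatorships \citep{Papai2001,FengCoreno}.

Serial priority with ties goes back to \citet{Svensson1994}. \citet{BDE2005} use strategy-proofness and nonbossiness to characterize rules in which the first two agents divide the ownership of the objects and the others follow in a fixed order. This is the structure of our split drafts. With several objects per agent the opening phase can be longer, and with two agents it can be the entire draft. A lexicographic round-robin, which resolves ties as the forward-looking draft does, is studied by \citet{Igarashi2024} and \citet{Kawase2026}, who establish fairness, efficiency and monotonicity properties of it.

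Our language of owners comes from hierarchical exchange \citep{Papai2000}. The proof of Lemma~\ref{lem:necessary} uses Gale's top trading cycles \citep{ShapleyScarf1974}, with agents pointing along chains of indifferences in the spirit of \citet{AlcaldeMolis2011} and \citet{JaramilloManjunath2012}.

\section{Conclusion}\label{sec:conc}

When agents may report ties, the case for the block--snake draft does not rest on neutrality. Monotonicity and non-wastefulness already determine how ties are resolved, and they fix the order apart from an opening phase between two agents. With at least $2n-1$ objects, compensatory fairness fixes that phase too.

The classification with ties covers all numbers of agents and objects. For rules defined only on strict profiles, we have not classified the non-neutral fair rules when $2\le T\le2n-2$. We have shown only that they go beyond the adaptive drafts.

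\appendix

\section{Auxiliary results}\label{app:aux}

\subsection{Supported allocations}

Given a profile and a non-wasteful allocation $x$, write $a\to z$ if the holder of $a$ weakly prefers $z$ to $a$. A set of objects is \emph{closed} if no arrow leaves it. Let $q$ be a quota system. A \emph{certificate} for an agent $i$ and an upper set $U$ of $\succsim_i$ is a pair $(S,W)$ with $U\subseteq S\subseteq W\subseteq O$ such that $S$ is closed and
\[
x_i\cap S\subseteq U,\qquad q_i(W)\le|x_i\cap U|,\qquad q_j(W)\ge|x_j\cap S|\quad\text{for all }j\ne i.
\]
We call $x$ \emph{$q$-supported} if every such $(i,U)$ has a certificate. By the monotonicity of $q$, this implies
\begin{equation}\label{eq:lower}
|x_i\cap U|\ge q_i(U)\qquad\text{for every upper set $U$ of $\succsim_i$,}
\end{equation}
and hence $x[O]=q(O)$. If $x[O]=q(O)$ and $x_i\subseteq U$, then $(O,O)$ is a certificate.

\begin{lemma}\label{lem:exist}
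Let $q$ be bipolar. The bipolar draft has an eligible picker at every turn, and every allocation produced by any run of it is $q$-supported.
\end{lemma}

\begin{proof}
Let $t\le m$. The feasible sets decrease, so $C_{t'}\subseteq H_{t'}\subseteq H_t$ for $t'<t$. A pole's favorite in $F_t$ also lies in $H_t$ and is unused by some $t$-partial assignment. Hence $H_t$ has a subset $H$ of size $t$. The poles' quotas in $q(H)$ sum to $t$, so some pole $i$ has had fewer than $q_i(H)\le\min\{q_i(H_t),\bar q_i(m)\}$ turns. She is eligible. After $m$ turns each pole $i$ has had at most, and hence exactly, $\bar q_i(m)$ turns. Thus $\bar q(t)$ counts the agents' turns among the first $t$, for every $t\ge m$.

Let $x$ come from the assignment $\varphi$, so that $x[O]=q(O)$. Fix $i$ and an upper set $U$ of $\succsim_i$ with $x_i\not\subseteq U$. At a turn where $i$ receives an object outside $U$, the feasible set misses $U$. Let $t$ be the first turn, of any agent, with $U\cap F_t=\emptyset$, and put $E=\varphi(\{1,\dots,t-1\})$. Then $O\setminus E\subseteq F_t$, so $U\subseteq E$. Each turn of $i$ before $t$ receives an object of $U$, so $x_i\cap E=x_i\cap U$.

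Let $S$ be the closed set of objects reachable from $U$ by arrows. We claim that $S\subseteq E$. Otherwise take a shortest path $z_0\to\dots\to z_p$ from $U$ to $O\setminus E$, and write $z_\ell=\varphi(t_\ell)$ with $t_\ell<t$ for $\ell<p$. We have $z_p\in F_t$. Suppose that $z_{h+1},\dots,z_p\in F_t$. For $h\le\ell<p$, the object $z_{\ell+1}$ lies in $F_{t_\ell}$ and the picker at $t_\ell$ weakly prefers it to $z_\ell$, so $z_{\ell+1}\in C_{t_\ell}$. Reassigning these turns $t_\ell$ to the objects $z_{\ell+1}$ gives a $t$-partial assignment that leaves $z_h$ unused. By downward induction $z_0\in U\cap F_t$, a contradiction. This proves the claim, and with it $x_i\cap S\subseteq U$.

It remains to choose $W$. If $t>m$, take $W=E$, for which $q(W)=x[W]$. If $t\le m$ and $i$ is not a pole, take $W=\varphi(\{1,\dots,m\})$, for which $q(W)=x[W]$ and $q_i(W)=0$.

Finally, let $t\le m$ and let the poles be $i$ and $j$. They hold all of $S$. If $x_j\cap S\ne\emptyset$, let $t'<t$ be the last turn of $j$ with $\varphi(t')\in S$. An object that $j$ weakly prefers to all of $F_{t'}$ lies in $S$, because $S$ is closed. An object that $i$ weakly prefers to all of $F_{t'}$ lies in $U$, because $U$ meets $F_{t'}$. Thus $H_{t'}\subseteq S$, and the eligibility of $j$ at $t'$ gives $|x_j\cap S|\le q_j(H_{t'})\le q_j(S)$. The inequality $|x_j\cap S|\le q_j(S)$ also holds if $x_j\cap S=\emptyset$. Therefore $q_i(S)\le|S|-q_j(S)\le|x_i\cap U|$, and $W=S$ works.
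\end{proof}

\begin{lemma}\label{lem:unique}
If $q$ is bipolar, any two allocations that are $q$-supported at the same profile are equivalent.
\end{lemma}

\begin{proof}
Suppose that $x,x'$ are $q$-supported and not equivalent. Let $I\ne\emptyset$ be the set of agents $i$ with $|x_i\cap U|\ne|x'_i\cap U|$ for some upper set $U$ of $\succsim_i$. For $i\in I$, let $U_i$ be the smallest such set, and let $\ell_i<q_i(O)$ be the smaller of $|x_i\cap U_i|$ and $|x'_i\cap U_i|$. We first show that each $i\in I$ has a \emph{partner}, meaning an agent $j\in I\setminus\{i\}$ for whom some set $W$ satisfies
\begin{equation}\label{eq:partner}
U_i\cup U_j\subseteq W,\qquad q_i(W)\le\ell_i,\qquad q_j(W)>\ell_j.
\end{equation}
By symmetry assume $|x_i\cap U_i|=\ell_i$, and let $(S,W)$ be a certificate for $(i,U_i)$ under $x$. Put $V_i=U_i$. For $j\ne i$, let $V_j$ be the smallest upper set of $\succsim_j$ that contains $x_j\cap S$. For every $j$ we have $V_j\subseteq S$ and $x_j\cap V_j=x_j\cap S$, so
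\[
\sum_j|x_j\cap V_j|=|S|\ge\sum_j|x'_j\cap V_j|.
\]
The term of $i$ is larger on the right. Hence some $j\ne i$ has $|x'_j\cap V_j|<|x_j\cap V_j|\le q_j(W)$. Then $j\in I$, $U_j\subseteq V_j$ and $\ell_j\le|x'_j\cap V_j|$, which gives~\eqref{eq:partner}.

For $i\in I$, let $\tau_i$ be the least $t\ge m$ with $\bar q_i(t)>\ell_i$. Choose $i$ with $\tau_i$ minimal, and take $j$ and $W$ as in~\eqref{eq:partner}. If $|W|\ge m$, then $\tau_j\le|W|<\tau_i$, which is impossible. So $|W|<m$, which gives $\tau_j=m$ and hence $\tau_i=m$. Agents with $\tau=m$ are poles. The same reasoning applies to $j$, whose partner is therefore the other pole, $i$. With $H=U_i\cup U_j$, the two instances of~\eqref{eq:partner} give $|H|<m$ and
\[
|H|=q_i(H)+q_j(H)\le\ell_i+\ell_j.
\]
But one of $x,x'$ gives $i$ more than $\ell_i$ objects of $U_i$ and gives $j$ at least $\ell_j$ objects of $U_j$, a contradiction.
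\end{proof}

\begin{lemma}\label{lem:improve}
If $x$ is $q$-supported at $\succsim$, and $\succsim'$ improves $x$ relative to $\succsim$, then $x$ is $q$-supported at $\succsim'$.
\end{lemma}

\begin{proof}
Let $U'$ be an upper set of $\succsim'_i$ with $x_i\not\subseteq U'$, and let $a$ be a $\succsim'_i$-best object of $x_i\setminus U'$. Put $U=\{z:z\succ_i a\}$. The definition of an improvement gives $x_i\cap U\subseteq U'$ and $U'\setminus x_i\subseteq U$. Hence $X=U'\setminus U$ is contained in $x_i$, and $x_i\cap U'$ is the disjoint union of $x_i\cap U$ and $X$.

Let $(S,W)$ be a certificate for $(i,U)$ at $\succsim$. Every arrow at $\succsim'$ is an arrow at $\succsim$, and the arrows from $X$ at $\succsim'$ end in $U'\subseteq S\cup X$. So $S\cup X$ is closed at $\succsim'$. Its intersection with $x_i$ lies in $U'$, and its intersection with $x_j$ is $x_j\cap S$ for $j\ne i$. Finally, $q_i(W\cup X)\le q_i(W)+|X|\le|x_i\cap U'|$. Thus $(S\cup X,W\cup X)$ is a certificate for $(i,U')$.
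\end{proof}

\subsection{Consequences of monotonicity}

In this subsection $\Delta$ is a non-wasteful rule on $\cW^N$ that satisfies \MM. For $W\subseteq O$, let $\succsim^W$ be the unanimous profile that ranks $W$ above $O\setminus W$ and is indifferent within each of these sets. Define $q(W)=x[W]$ for any $x\in\Delta(\succsim^W)$.

\begin{lemma}\label{lem:block}
Let $x\in\Delta(\succsim)$, and let $(y_i)_{i\in N}$ be disjoint sets with union $W$ and sizes $|y_i|=q_i(W)$. Suppose that every agent $i$
\begin{enumerate}[label=(\roman*),nosep]
\item weakly prefers each object of $y_i$ to each object of $x_i\setminus y_i$, and
\item strictly prefers each object of $y_i\setminus x_i$ to each object of $x_i\setminus W$.
\end{enumerate}
Then $|y_i\cap U|\le|x_i\cap U|$ for every $i$ and every upper set $U$ of $\succsim_i$.
\end{lemma}

\begin{proof}
Let $d_i$ be the number of objects outside $W$ that $i$ receives at $\succsim^W$. Partition $O\setminus W$ into sets $v_i$ of size $d_i$ as follows. Starting from the sets $x_i\setminus W$, agents with too many objects give up their worst ones, and these go to the agents with too few. The allocation $\hat y_i=y_i\cup v_i$ is equivalent at $\succsim^W$ to the selected ones, so $\hat y\in\Delta(\succsim^W)$.

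Let $\succsim'_i$ rank $x_i\cup y_i$ first, then $v_i\setminus x_i$ as one indifference class, and then all other objects as one class. On $x_i\cup y_i$ it follows $\succsim_i$, except that each class is split, with its objects in $W$ above its objects outside $W$.

By (ii), each tie broken in this splitting is between two objects of $x_i$. So $\succsim'$ improves $x$ relative to $\succsim$. By (i), $\succsim'_i$ ranks each object of $y_i$ strictly above $O\setminus W$ and weakly above $W\setminus y_i$. It also ranks each object of $v_i$ weakly above $O\setminus(W\cup v_i)$, because $v_i$ either contains $x_i\setminus W$ or consists of best objects of that set. So $\succsim'$ improves $\hat y$ relative to $\succsim^W$.

By \MM, both $x$ and $\hat y$ are selected at $\succsim'$, and they are therefore equivalent there. The set $U'=U\cap(x_i\cup y_i)$ is an upper set of $\succsim'_i$, so $|y_i\cap U|\le|\hat y_i\cap U'|=|x_i\cap U'|=|x_i\cap U|$.
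\end{proof}

\begin{lemma}\label{lem:common}
If $x\in\Delta(\succsim)$ and $W$ is an upper set for all agents, then $x[W]=q(W)$. Consequently $q$ is a quota system.
\end{lemma}

\begin{proof}
Adjust the sets $x_i\cap W$ to sets $y_i$ of size $q_i(W)$, again by passing the worst objects of agents with too many to agents with too few. Conditions (i) and (ii) of Lemma~\ref{lem:block} hold, and taking $U=W$ gives $q(W)\le x[W]$. Both vectors sum to $|W|$, so they are equal. Any two nested sets are upper sets of one unanimous profile, so $q$ is monotone.
\end{proof}

\begin{lemma}\label{lem:necessary}
Every $x\in\Delta(\succsim)$ is $q$-supported.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:common}, $x[O]=q(O)$. Fix a list of each bundle in weakly decreasing order of its holder's preference. Call $W$ \emph{balanced} if it meets each list in an initial segment and $x[W]=q(W)$. The empty set is balanced. The union of balanced sets $W_1,W_2$ is balanced, since
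\[
|x_j\cap(W_1\cup W_2)|=\max\{q_j(W_1),q_j(W_2)\}\le q_j(W_1\cup W_2)
\]
and the two outer terms have the same sum over $j$.

Fix an object $w$. Let $Z$ be the set of objects from which $w$ is reachable by arrows. Let $Y$ be the set of objects $a$ whose holder strictly prefers some object of $Z$ to $a$.

\smallskip\noindent\emph{Claim. Some balanced set contains $w$ and is disjoint from $Y$.}

Let $W$ be a maximal balanced set disjoint from $Y$, and suppose that $w\notin W$. Call $j$ \emph{active} if $x_j\not\subseteq W$, and then let $\nu_j$ be the first object of her list outside $W$. The holder of $w$ is active. So is the owner $j$ at $W$ of any object outside $W$, since $|x_j\cap W|=q_j(W)<q_j(O)=|x_j|$.

\smallskip\noindent\emph{Paths.} For $a\in Z\cap W$ with holder $j$, define $\sigma(a)$ as follows. If $j$ is active and $a\sim_j\nu_j$, let $\sigma(a)=\nu_j$; this object lies in $Z$ because $\nu_j\to a$. Otherwise let $\sigma(a)$ be the next object on a shortest path from $a$ to $w$. In both cases $\sigma(a)\in Z$ and $a\to\sigma(a)$. Each step leaves $W$ or comes closer to $w$. Iterating $\sigma$ from any object of $Z$ therefore gives a path without repetitions, possibly a single object, that ends at its first object outside $W$. Two such paths that meet have the same end.

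For each active $j$ we choose an object $z_j$ and a path $P_j$. If $\nu_j\in Y$, let $z_j$ be a favorite of $j$ in $Z$, so that $z_j\succ_j\nu_j$, and let $P_j$ be the path from $z_j$ just described. If $\nu_j\notin Y$, let $z_j=\nu_j$ and let $P_j$ consist of this one object.

\smallskip\noindent\emph{A cycle.} Let each active $j$ point to the owner at $W$ of the end of $P_j$. Some set $G$ of agents forms a cycle. The ends of the paths $P_j$, $j\in G$, have distinct owners. Hence the ends are distinct and the paths are disjoint. Let $W'$ be $W$ together with these ends. Monotonicity gives $q(W')\ge q(W)+\sum_{j\in G}e_j$, and comparing sums gives equality. If $\nu_j\notin Y$ for all $j\in G$, then $W'$ is a larger balanced set disjoint from $Y$. So $\nu_h\in Y$ for some $h\in G$.

\smallskip\noindent\emph{A reallocation.} Start from the sets $x_j\cap W$. Replace each object $a\in W$ on the paths $P_j$, $j\in G$, by $\sigma(a)$ in its holder's set, and give each $j\in G$ the additional object $z_j$. The result is a partition $(y_j)_{j\in N}$ of $W'$ with sizes $q(W')$.

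Agent $j$ weakly prefers each object of $x_j\cap W$ to everything in $Z\cup(x_j\setminus W)$, because $W$ misses $Y$ and meets her list in an initial segment. The same holds for the replacements of these objects, and for $z_j$ by its choice. So it holds for every object of $y_j$. Since $x_j\setminus y_j\subseteq Z\cup(x_j\setminus W)$, condition (i) of Lemma~\ref{lem:block} is met.

Condition (ii) is vacuous for inactive agents. For an active $j$, an object of $y_j\setminus x_j$ is of one of two kinds. It may be $z_j$, with $z_j\succ_j\nu_j$. Or it may be $\sigma(a)\ne\nu_j$ for some $a\in x_j\cap W$, in which case $\sigma(a)\succsim_j a\succ_j\nu_j$. Either way $j$ strictly prefers it to everything in $x_j\setminus W'$, so (ii) is met.

Now let $V=\{z:z\succsim_h z_h\}$. Since $z_h\in Z$, we have $y_h\subseteq V$. Since $z_h\succ_h\nu_h$, we have $x_h\cap V\subseteq W$. Thus $|y_h\cap V|=q_h(W)+1>|x_h\cap V|$, contradicting Lemma~\ref{lem:block}. This proves the claim.

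\smallskip\noindent\emph{Conclusion.} Given $i$ and an upper set $U$ of $\succsim_i$, let $S$ be the closed set of objects reachable from $U$. For each $w\in S$, the corresponding set $Z$ meets $U$, so $x_i\setminus U\subseteq Y$. The union $W$ of the sets that the claim provides for $w\in S$ is therefore balanced, contains $S$ and satisfies $x_i\cap W\subseteq U$. Hence $(S,W)$ is a certificate.
\end{proof}

\begin{lemma}\label{lem:poles}
If objects $a,b\notin R$ have distinct owners $i,j$ at $R$, then $q_h(R)=0$ for all $h\notin\{i,j\}$. Consequently $q$ is bipolar.
\end{lemma}

\begin{proof}
Put $W=R\cup\{a,b\}$. By monotonicity and a comparison of sums, $q(W)=q(R)+e_i+e_j$. Suppose that $q_h(R)>0$ for a third agent $h$. Choose $c\in R$, and partition $R\setminus\{c\}$ into sets $R_g$ of size $q_g(R)$ for $g\ne h$ and $q_h(R)-1$ for $g=h$. Consider the profile with the following indifference classes, omitting any that are empty:
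\[
\begin{array}{ll}
h: & R_h\ \succ\ \{a,b\}\ \succ\ \text{the rest of }W\ \succ\ O\setminus W,\\[2pt]
g\in\{i,j\}: & R_g\ \succ\ \{c\}\ \succ\ \text{the rest of }W\ \succ\ O\setminus W,\\[2pt]
\text{any other }g: & R_g\ \succ\ \text{the rest of }W\ \succ\ O\setminus W.
\end{array}
\]
Let $x$ be selected. By Lemma~\ref{lem:common}, $x[W]=q(W)$. By Lemma~\ref{lem:necessary}, there is no \emph{improving swap}, that is, no agent $g$ with objects $z'\in x_g$ and $z\succ_g z'$ such that $z\to z'$. Indeed, a certificate for $g$ and the set of objects she strictly prefers to $z'$ provides a closed set that contains $z$ but not $z'$.

If some $z\in R_g$ were held by another agent, then $g$ would hold an object $z'\in W\setminus R_g$. The holder of $z$ ranks it in her last class within $W$, so this would be an improving swap. Hence $R_g\subseteq x_g$ for all $g$, and each of $h,i,j$ holds one of $a,b,c$. Agent $h$ does not hold $c$, since she could then make an improving swap with $i$.

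The construction is symmetric under exchanging $(i,a)$ with $(j,b)$, so assume that $j$ holds $c$. Agents $h$ and $i$ are both indifferent between $a$ and $b$. Passing to an equivalent allocation, we may assume that $h$ holds $a$ and $i$ holds $b$. Put $y_h=R_h\cup\{a\}$, $y_i=R_i\cup\{c\}$, and $y_g=R_g$ for all other $g$. These sets partition $R\cup\{a\}$ with sizes $q(R)+e_i=q(R\cup\{a\})$, and they satisfy both conditions of Lemma~\ref{lem:block}. Its conclusion fails for agent $i$ and $U=R_i\cup\{c\}$. This contradiction proves the first assertion.

If $q(S)$ depends only on $|S|$, then $q$ is bipolar with $m=0$. Otherwise let $m-1$ be the largest size on which $q$ is not constant, so that $2\le m\le T$. Any two sets of equal size are connected by exchanges of single objects. Hence there are a set $R$ of size $m-2$ and objects $a,b\notin R$ with distinct owners $i,j$ at $R$. By the first assertion, $q(R\cup\{a,b\})$ vanishes outside $\{i,j\}$. This is the value of $q$ on every set of size $m$. By monotonicity, $q$ vanishes outside $\{i,j\}$ on smaller sets too.
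\end{proof}

\subsection{Block--snake sequences}

\begin{lemma}\label{lem:rigid}
Let $s$ and $s'$ be block--snake sequences. Suppose that $s'$ is obtained from $s$ by moving one turn of agent $i$ earlier, past a stretch of turns that contains no turn of $i$ and at least one turn of $h$. Then $i$ and $h$ each have exactly one turn.
\end{lemma}

\begin{proof}
Delete all agents but $i$ and $h$ from both sequences. The resulting words are distinct, and each prefix of the second contains $i$ at least as often as the prefix of the same length of the first.

If $i$ and $h$ had different numbers of turns, both words would put the agent with fewer turns first in every full round, and they would coincide. So the numbers are equal, and the two words are $ih\,hi\,ih\cdots$ and $hi\,ih\,hi\cdots$ in some order. If each agent has at least two turns, one of these words contains $i$ more often in its first letter, and the other in its first three letters. This contradicts the comparison of prefixes.
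\end{proof}

\section{Proofs of the results in the text}\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
The rules listed are bipolar drafts, so they are non-wasteful and satisfy \MM. At each profile, a split block--snake draft uses either $s(\pi)$ or the block--snake sequence obtained by exchanging the names of its first two pickers. Fact~\ref{fact}(b) therefore gives \EFO, \NEL\ and \AAU\ for all the rules listed.

Conversely, a rule that satisfies the five conditions is some $\Delta_q$, by Theorem~\ref{thm:bipolar}. If $q=q^s$ for a picking sequence $s$, then $s$ is a block--snake sequence by Fact~\ref{fact}(c), and the rule is some $L^\pi$.

Otherwise take $m,R,a,b,i,j$ as in the last paragraph of the proof of Lemma~\ref{lem:poles}. Consider two unanimous strict profiles that rank $R$ first and $a,b$ next, and that differ only in the order of $a$ and $b$. By the last assertion of Theorem~\ref{thm:bipolar}, each object goes to its owner at the set of objects ranked above it. The two sequences of holders therefore agree except at positions $m-1$ and $m$, where they read $i,j$ and $j,i$. Both are block--snake sequences by Fact~\ref{fact}(c). By Lemma~\ref{lem:rigid}, agents $i$ and $j$ have one turn each, so $2\le T\le2n-2$. The first $m$ turns all belong to these two agents, so $m=2$.

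Let $s$ be the first of the two sequences. Since $q$ is constant on each size other than one, $q(S)=q^s(S)$ for $|S|\ne1$. Each $q(\{z\})$ is $e_i$ or $e_j$. The rule is thus a split block--snake draft.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
At each profile an adaptive block--snake draft agrees with some $D_{s(\pi)}$, so it is non-wasteful and satisfies \EFO, \NEL\ and \AAU. Under an improvement, induction on the turns shows that each picker and each pick are unchanged. This gives \MM.

Conversely, let $f$ satisfy the five conditions, with $T\ge2n-1$. Identify an ordering $u=(u_1,\dots,u_T)$ of $O$ with the unanimous profile at which everyone reports it. Let $s_t(u)$ be the holder of $u_t$ in $f(u)$. By Fact~\ref{fact}(c), these holders form a block--snake sequence $s(u)$.

\smallskip\noindent\emph{Step 1: exchanging the objects at positions $m$ and $m+1$ of an ordering leaves $s_1,\dots,s_m$ unchanged.}
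We use strong induction on $m$. Let $v$ be obtained from $u$ by this exchange, and put $b=u_m=v_{m+1}$. Suppose that the assertion fails. Let $t\le m$ be the largest index with $s_t(u)\ne s_t(v)$, and put $i=s_t(u)$.

Agent $i$ is none of $s_t(v),\dots,s_m(v)$. Indeed, $s_{t'}(v)=i$ with $t<t'\le m$ would give $s_{t'}(u)=i=s_t(u)$. Block--snake sequences differ only by a renaming of agents, so then $s_t(v)=s_{t'}(v)=i$, contrary to the choice of $t$.

Let $u'$ be obtained from $u$ by moving $b$ up to position $t$. This takes adjacent exchanges at positions $(p,p+1)$ with $t\le p<m$, and none if $t=m$. By the induction hypothesis $s_t(u')=i$, so $i$ holds $b$ in $f(u')$. The ordering $u'$ is also obtained from $v$ by moving $b$ up past $v_t,\dots,v_m$.

Consider the profile at which $i$ reports $u'$ and everyone else reports $v$. It improves $f(u')$ relative to $u'$, because the other agents only lower $b$, which they do not hold. It improves $f(v)$ relative to $v$, because $i$ only raises $b$ past objects that she does not hold. By \MM, $f(u')=f(v)$.

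Hence $s(u')$ is obtained from $s(v)$ by moving a turn of $i$ from position $m+1$ to position $t$, past a nonempty stretch of other agents' turns. By Lemma~\ref{lem:rigid}, two agents have exactly one turn. This contradicts $T\ge2n-1$.

\smallskip\noindent\emph{Step 2: the rule is an adaptive draft.}
The adjacent exchanges with $m\ge t$ generate all permutations of the positions $t,\dots,T$. By Step~1, therefore, $s_t(u)=g(u_1,\dots,u_{t-1})$ for some function $g$, which defines an adaptive block--snake draft.

Run this draft at any strict profile $\succ$, and let $u$ list its picks in order. Its pickers are $s(u)$, so its outcome is $f(u)$. Each picker prefers her pick to all later picks, so $\succ$ improves $f(u)$ relative to $u$. By \MM, $f(\succ)=f(u)$, as required.

\smallskip\noindent\emph{Sharpness.}
Let $2\le T\le2n-2$, and restrict a split block--snake draft with $\emptyset\ne X\ne O$ to $\cP^N$. It satisfies the five conditions by Theorem~\ref{thm:weak}. At unanimous profiles, the holder of the best object depends on whether that object lies in $X$. In an adaptive draft this holder is always the same agent.
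\end{proof}

\end{document}
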